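\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\e}{\eqref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sw}{\mathsf w}
\newcommand{\sD}{\mathsf D}
\newcommand{\bc}{\mathbf c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hankel operators with monotone sign-functions]{Spectral theory of unbounded Hankel operators with monotone sign-functions}
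\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hankel operators $H$ with kernels $h(t)=\int_0^\infty e^{-t\tau}s(-\ln\tau)d\tau$. Polynomials $s$ give the kernels $P(\ln t)t^{-1}$, whose spectral theory is due to Yafaev. We suppose only that $s$ is exponentially bounded and monotone near $\pm\infty$, with finite or infinite limits $s_\pm$. Then the essential spectrum of $H$ is the union of the two intervals joining $0$ to $\pi s_\pm$. If also $|s(x\pm1)|\le C(1+|s(x)|)$, we prove that each interval carries simple absolutely continuous spectrum and that the singular continuous spectrum is empty. No smoothness is required, and all unbounded quasi-Carleman operators are covered. The last condition is sharp: if $C$ is replaced by any function tending to infinity, the spectrum may be purely singular continuous.
\end{abstract}

\maketitle

\section{Introduction}

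{\bf 1.1.}
A Hankel operator in $L^2(\R_+)$ acts by the formula
\[
(Hf)(t)=\int_0^\infty h(t+t')f(t')dt'.
\]
The basic example is the Carleman operator, $h(t)=t^{-1}$, whose spectrum $[0,\pi]$ is absolutely continuous of multiplicity $2$. In \cite{Y1} D.~R.~Yafaev studied the unbounded operators with kernels
\begin{equation}\label{log}
h(t)=P(\ln t)t^{-1},
\end{equation}
where $P$ is a real polynomial of degree $K\ge1$, say with a positive leading coefficient. He proved that the essential spectrum is $\R$ for odd $K$ and $[0,\infty)$ for even $K$. In \cite{Y2} he settled a conjecture made in \cite{Y1}: this spectrum is absolutely continuous, of multiplicity $1$ or $2$ respectively, apart from eigenvalues that can accumulate only at zero and infinity. Both papers pass to a differential operator of order $K$, so they need $P$ to be a polynomial.

For bounded operators, bands of absolutely continuous spectrum were found by Howland \cite{Ho} and by Pushnitski and Yafaev \cite{PY}, under regularity conditions on the kernel or the symbol. Positive operators with power singularities were defined as self-adjoint operators in \cite{Y3}; see also \cite{PT}. Their spectral type was found in \cite{Y3} for the homogeneous kernels $t^{-\gamma}$.

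\medskip

{\bf 1.2.}
We consider the kernels
\begin{equation}\label{ker}
h(t)=\int_0^\infty e^{-t\tau}s(-\ln\tau)d\tau,\qquad s=\bar s,\quad |s(x)|\le Ce^{C|x|}.
\end{equation}
Following \cite{Y1}, we call $s$ the sign-function of $H$. For kernels \e{log} it is a polynomial with the same leading term as $P$. We define $H$ through its quadratic form, so the integral \e{ker} is allowed to diverge at $\tau=0$.

Suppose that {\it $s$ is monotone near $+\infty$ and near $-\infty$}. Let $s_\pm\in[-\infty,\infty]$ be its limits, and let $I_\pm\subset\R$ be the closed interval with the end points $0$ and $\pi s_\pm$. We show (Theorem~\ref{ess}) that then
\[
\spec_{\rm ess}(H)=I_+\cup I_- .
\]
Our main result (Theorem~\ref{main}) uses in addition the doubling condition
\begin{equation}\label{dbl}
|s(x\pm1)|\le C(1+|s(x)|).
\end{equation}
It states that {\it $H$ has no singular continuous spectrum, and its absolutely continuous part is unitarily equivalent to multiplication by $\lambda$ in $L^2(I_+)\oplus L^2(I_-)$.} For polynomials we recover the results of \cite{Y1,Y2} quoted above. But $s$ may now grow arbitrarily slowly or exponentially, and it may have a dense set of jumps. In particular, the theorem applies to the kernels $P(\ln t)t^{-\gamma}$ for all $\gamma>0$ and to all unbounded quasi-Carleman operators of \cite{Y3}. We do not extend the limiting absorption principle or the bounds on multiplicities of eigenvalues obtained in \cite{Y2}.

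One would like to drop \e{dbl} and keep monotonicity alone. This is impossible. In Theorem~\ref{sc} we construct non-decreasing functions $s$, tending to infinity as slowly as we wish, for which the spectrum of $H$ is purely singular continuous. Hence the constant in \e{dbl} cannot be replaced by any function tending to infinity.

\medskip

{\bf 1.3.}
We work with a difference equation in a complex strip. For polynomial $s$ it is the deformed Schr\"odinger equation of \cite{GM,BGR}. With the help of an outer function, we reduce it to a two-dimensional recurrence. Here we adapt two devices from the theory of orthogonal polynomials: the Helson--Szeg\H{o} bound \cite{HS} and the passage from $L^2$ to uniform estimates as in \cite{Ge}.

The reflection coefficients of the recurrence need not decay at any given rate. For exponentially growing $s$ they decay at the Coulomb rate, which by Kiselev's work \cite{Ki} is the borderline for singular continuous spectrum of Schr\"odinger operators. We control them by a monotone energy, in the spirit of Weidmann \cite{We}, and by the large sieve in Gallagher's form \cite{Ga}. Our treatment of exactly resonant energies was suggested by an argument of Hal\'asz \cite{Ha}. The counterexample uses sparse barriers, an idea of Pearson \cite{Pea}.

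We write $D=-id/dx$, $\hat u$ for the unitary Fourier transform and $\|\cdot\|_2$ for the norm of $L^2(\R)$. We put $\Pi=\{|\Im z|<\pi/2\}$ and
\[
u^\pm(x)=u(x\pm i\pi/2),\qquad u^*(z)=\overline{u(\bar z)},\qquad \vartheta(z)=\pi^{-1/2}\int_{-\infty}^ze^{-t^2}dt .
\]
A function is called real if $u=u^*$. Positive constants $c,C$ may change from line to line.

The difference equation is derived in Section~2, and its solutions are studied in Section~3. The main theorem is proved in Section~4. Section~5 deals with sign-functions that violate \e{dbl}.

\section{Hankel and difference operators}

In this section $s$ is any measurable function as in \e{ker}.

\medskip

{\bf 2.1.}
Let $\cH$ be the Hardy space in $\Pi$ with the scalar product
\[
\la u,w\ra=\frac1{2\pi}\int\big(u^+\overline{w^+}+u^-\overline{w^-}\big)dx=\frac1\pi\int\cosh(\pi\xi)\,\hat u\,\overline{\hat w}\,d\xi .
\]
Note that $\|u\|_2^2\le\pi\|u\|^2$ and $|u(x)|+|u'(x)|\le C\|u\|$ for real $x$. By the Paley--Wiener theorem, the formula $u(z)=e^{-z/2}\int_0^\infty\exp(-te^{-z})f(t)dt$ maps $L^2(\R_+)$ unitarily onto $\cH$. It turns the Hankel form into $\int s|u|^2dx$; cf.\ \cite[Corollary~2.3]{Y1}.

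Let $\cD$ be the union of the sets $e^{-\ep z^2}\cH$, $\ep>0$. Let $\cE$ consist of all $u$ such that $e^{-\ep z^2}u\in\cH$ for every $\ep>0$, and let $\cE_2$ be the same class for the strip $2\Pi$. The relation $\la H_0w,u\ra=\int sw\bar u\,dx$, $u\in\cH$, defines a symmetric operator $H_0$ on $\cD$.

\begin{lemma}
The operator $H_0$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
If $H_0^*u=\lambda u$, then $\lambda\la u,e^{-\ep z^2}u\ra=\int se^{-\ep x^2}|u|^2dx$ is real. Letting $\ep\to0$, we see that $\lambda\|u\|^2$ is real.
\end{proof}

We put $H=\bar H_0=H_0^*$. The self-adjoint operators of \cite{Y1,Y2,Y3} with kernels \e{ker} extend $H_0$ and hence coincide with $H$. Clearly $H$ commutes with $u\mapsto u^*$. If $Hu=0$, then $su=0$ a.e. So zero is not an eigenvalue unless $s=0$ a.e.

\medskip

{\bf 2.2.}
Put $\chi_n(z)=e^{-(z-n)^2}$, $N_n(u)=\|e^{-(z-n)^2/2}u\|$ and
\[
(\cT u)(x)=u(x+i\pi)+u(x-i\pi),\qquad u\in\cE_2 .
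\]

\begin{lemma}\label{reg}
Let $u\in\cE$ and $e^{-\ep x^2}V\in L^2(\R)$ for all $\ep>0$. The identity
\begin{equation}\label{weak}
2\pi\la u,w\ra=\int V\bar w\,dx,\qquad w\in\cD,
\end{equation}
holds if and only if $u\in\cE_2$ and $\cT u=V$. In this case, for all $R\ge1$,
\begin{align}
\|u(\cdot\pm i\pi)\|_{L^2(n,n+1)}&\le C\big(N_n(u)+\|\chi_nV\|_2\big),\label{r1}\\
\|u^\pm\|_{{\sf H}^1(n,n+1)}&\le C\big(RN_n(u)+e^{-R}\|\chi_nV\|_2\big).\label{r2}
\end{align}
\end{lemma}

\begin{proof}
The ``if'' part is Cauchy's theorem. Conversely, let $\chi=e^{-\ep(z-n)^2}$ and $U_\pm(z)=u(z)\chi(z\mp i\pi)$. For $w=\chi e^{i\xi z}$, identity \e{weak} reads $e^{-\pi\xi}\hat U_++e^{\pi\xi}\hat U_-=\widehat{\chi V}$. Hence
\[
|e^{\mp\pi\xi}\hat U_\pm|\le|\widehat{\chi V}|+|\hat U_+|+|\hat U_-| .
\]
So $U_\pm$ belongs to the Hardy class in $0<\pm\Im z<\pi$, and its boundary value at $\Im z=\pm\pi$ is $\chi(x)u(x\pm i\pi)$. This gives $u\in\cE_2$, $\cT u=V$ and, for $\ep=1$, estimate \e{r1}. For \e{r2}, use $(1+|\xi|)e^{\mp\pi\xi/2}\le CRe^{\pi|\xi|/2}+Ce^{-R}e^{\mp\pi\xi}$.
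\end{proof}

Thus $Hu=f$ means that $u,f\in\cH$ and $\cT f=2\pi su$. Taking $R=C(1+|n|)$, we see that
\begin{equation}\label{r3}
\|f^\pm\|_{{\sf H}^1(n,n+1)}\le C(1+|n|)\big(N_n(f)+N_n(u)\big)\quad\text{if }\cT f=2\pi su .
\end{equation}
For $\lambda\ne0$, the eigenvalue equation becomes
\begin{equation}\label{eq}
\cT u=qu,\qquad q=2\pi s/\lambda .
\end{equation}
We call its solution {\it tempered} if $\eta u\in\cH$, where $\eta(z)=(z^2+4)^{-1}$. The next lemma is a version of the usual eigenfunction expansion \cite{Be}.

\begin{lemma}\label{exp}
Let $v_1,\dots,v_m$ generate mutually orthogonal cyclic subspaces of $H$ and have the same spectral measure $\rho$, compactly supported in $\R\setminus\{0\}$. Then for $\rho$-a.e.\ $\lambda$ equation \e{eq} has linearly independent tempered solutions $u_{j,\lambda}$, measurable in $\lambda$, such that
\begin{equation}\label{bes}
\int|\ell(u_{j,\lambda})|^2d\rho(\lambda)\le\|\ell\|_{\cH^*}^2
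\end{equation}
for every linear functional $\ell$ continuous in the norm $\|\eta u\|$. If $v_j$ is real, so is $u_{j,\lambda}$.
\end{lemma}

\begin{proof}
By \e{r3}, $|f^\pm(x)|\le C(1+|x|)\|f\|$ on the spectral subspace of $\supp\rho$. So multiplication by $\eta$ is Hilbert--Schmidt there, and there are functions $\lambda\mapsto\eta u_{j,\lambda}$ in $L^2(\rho;\cH)$ such that
\[
\eta\sum_j\varphi_j(H)v_j=\int\sum_j\varphi_j(\lambda)\,\eta u_{j,\lambda}\,d\rho(\lambda),\qquad\varphi_j\in L^2(\rho).
\]
This gives \e{bes} and the statement on reality. Linear independence holds because the left-hand side vanishes only if all $\varphi_j=0$. Finally, we insert $u=\varphi(H)v_j$ into $\int su\bar w\,dx=\la Hu,w\ra$, where $w=e^{-z^2/N}w_i$, $N\in\mathbb N$, and $\{w_i\}$ is a countable dense set in $\cH$. We obtain \e{eq} in the form \e{weak} for a.e.\ $\lambda$.
\end{proof}

{\bf 2.3.}
For $u,\tilde u\in\cE_2$, we introduce the Wronskian and the energy
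\[
W(u,\tilde u)=i(u^+\tilde u^--u^-\tilde u^+),\qquad E=W(u',u).
\]
They are functions of $x\in\R$, and they are real if $u,\tilde u$ are. Let $\Theta(x)=(2\pi\cosh^2x)^{-1}$.

\begin{lemma}\label{green}
We have
\[
W'=\Theta*(\tilde u\,\cT u-u\,\cT\tilde u),\qquad E'=\Theta*\big(u\,(\cT u)'-u'\,\cT u\big),
\]
provided $W$ $($resp.\ $E)$ and the expression in parentheses, multiplied by $e^{-2|x|}$, are finite measures. In particular, if $\cT u=qu$, then
\begin{equation}\label{en}
E'=\Theta*(u^2dq).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be entire with Gaussian decay in horizontal strips. We use the identity $\int w\,\cT u\,dx=\int(u^+w^-+u^-w^+)dx$, $w\in\cD$. Taking $w=\chi\tilde u$ and antisymmetrizing, we get
\[
\int\chi(\tilde u\,\cT u-u\,\cT\tilde u)dx=i\int(\chi^+-\chi^-)Wdx .
\]
Taking $w=-2\chi u'-\chi'u$ and integrating by parts, we get
\begin{equation}\label{vir}
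\int\chi\,\big(u\,d\cT u-u'\,\cT u\,dx\big)=i\int(\chi^+-\chi^-)E\,dx .
\end{equation}
Now let $\chi=e^{-\ep z^2}\,\Theta*\varphi$, where $\varphi$ is any Gaussian, and let $\ep\to0$. Convolution with $\Theta$ is the operator $D/(2\sinh(\pi D/2))$. Therefore $i(\chi^+-\chi^-)\to-\varphi'$.
\end{proof}

\begin{proposition}\label{noev}
If $s$ is monotone on $\R$ and strictly monotone on some interval, then $H$ has no eigenvalues.
\end{proposition}

\begin{proof}
Let $u\in\cH$ be a real solution of \e{eq}. By \e{r3}, $(1+|x|)^{-1}E\in L^1$. For $\chi=e^{-\ep z^2}$, the functions $(1+|x|)(\chi^+-\chi^-)$ tend to zero boundedly as $\ep\to0$. So \e{vir} gives $\int u^2dq=0$, and $u$ vanishes on an interval.
\end{proof}

\section{Solutions of the difference equation at infinity}

{\bf 3.1.}
From now on $s$ is monotone near $\pm\infty$. We consider the end $+\infty$; the reflection $z\mapsto-z$ takes care of $-\infty$. Fix a real $\lambda_0\ne0,\pi s_+$, and let $\lambda$ be close to $\lambda_0$. The end is called {\it open} if $\lambda_0\in I_+$, that is, $q(+\infty)>2$ for $\lambda=\lambda_0$. Otherwise $q(+\infty)<2$, and the end is called {\it closed}.

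Put $q_\circ(x)=q(\max\{x,x_*\})$, where $x_*$ is large. If $u$ is a tempered solution of \e{eq}, then $(\cT-q_\circ)(\vartheta u)=F$, where
\begin{equation}\label{F}
F=\sum_\pm\big(\vartheta(x\pm i\pi)-\vartheta(x)\big)u(x\pm i\pi)+(q-q_\circ)\vartheta u .
\end{equation}
The coefficients here have Gaussian decay. So \e{r1} gives $\|e^{|x|}F\|_2\le C\|\eta u\|$.

\begin{lemma}\label{closed}
If the end is closed, then $\|e^{\delta z}\vartheta u\|\le C\|\eta u\|$ for some $\delta>0$, all real $\lambda$ near $\lambda_0$ and all tempered solutions $u$.
\end{lemma}

\begin{proof}
We may suppose that $q_\circ\le q_1$, where $0<q_1<2\cos\pi\delta$ and $\delta$ is small. Let $v=\vartheta u$ and $\psi=e^{\delta z}(1+te^{2\delta z})^{-1}$, $t>0$; then $|\arg\psi^\pm|\le\pi\delta/2$. We test the equation for $v$ with $w=e^{-\ep z^2}\psi^2v$, take real parts and let $\ep\to0$. This yields
\[
2\pi\cos(\pi\delta)\|\psi v\|^2\le q_1\|\psi v\|_2^2+\|\psi F\|_2\|\psi v\|_2 .
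\]
Hence $\|\psi v\|\le C\|e^{\delta x}F\|_2$, and we let $t\to0$.
\end{proof}

{\bf 3.2.}
In the rest of this section the end is open and \e{dbl} holds. We use the local parameter $\kappa$ defined by
\[
2\cosh\pi\kappa=q(+\infty),\ \Re\kappa>0,\ \text{ if }|s_+|<\infty;\qquad e^{\pi\kappa}=\lambda_0/\lambda\ \text{ if }|s_+|=\infty .
\]
Its real value at $\lambda_0$ is denoted by $\kappa_0$, and always $|\Im\kappa|\le1/8$. Put
\[
\sw_n(z)=1/\cosh((z-n)/4),\qquad[u]_n^2=\int_n^{n+1}(|u^+|^2+|u^-|^2)dx .
\]

\begin{proposition}\label{open}
Let $x_*$ and then $n_0$ be large. For $\kappa$ in a complex neighbourhood of $\kappa_0$, there are a space $\cS(\kappa)$ of solutions of $\cT u=q_\circ u$ and isomorphisms $U_n(\kappa):\C^2\to\cS(\kappa)$, $n\ge n_0$, such that, uniformly in $n$ and $\kappa$:

$1^0$ The maps $\sw_nU_n(\kappa):\C^2\to\cH$ are analytic and bounded, and $[U_n\bc]_n\ge c|\bc|$.

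$2^0$ The matrices $T_n=U_{n+1}^{-1}U_n$ are analytic and tend to ${\rm diag}(e^{-i\kappa},e^{i\kappa})$.

$3^0$ The form $W$ on $\cS(\kappa)$ is independent of $x$ and non-degenerate.

$4^0$ Let $\kappa$ be real. Then the solutions $U_n(z,\bar z)$ are real. Every tempered solution $u$ of \e{eq} splits as
\[
\vartheta u=u_\infty+r,\qquad u_\infty\in\cS(\kappa),\quad\|e^{z/4}r\|\le C\|\eta u\| .
\]
The map $u\mapsto u_\infty$ is linear and preserves reality.
\end{proposition}

The proof occupies subs.~3.2--3.4. We start with two remarks on constant coefficients.

Suppose that $\phi\in\cE$, $e^{-|x|}\phi^\pm\in L^2$ and $\phi^+=e^{\pi\kappa}\phi^-$. Then $e^{i\kappa z}\phi$ extends to an entire $i\pi$-periodic function which is $o(e^{2|\Re z|})$, so it is constant. Apply this, with $\pm\kappa$, to $u(z+i\pi/2)-e^{\mp\pi\kappa}u(z-i\pi/2)$. We see that for $\kappa\neq0$ all solutions of $\cT u=2\cosh(\pi\kappa)u$ of the same growth are combinations of $e^{\pm i\kappa z}$.

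Next, put $\sw_\infty=e^{z/4}$, and let $L^2_n$, $n\le\infty$, be the space with the norm $\|\sw_nf\|_2$. As a set, $L^2_n$ is the same for all finite $n$, and it contains $L^2_\infty$. For a symbol $m$ bounded on the lines $\Im\xi=\pm1/4$, the operators
\begin{equation}\label{M}
M_n=\tfrac12\sum_\pm e^{\pm(x-n)/4}m(D\mp i/4)\sw_n,\qquad M_\infty=e^{-x/4}m(D+i/4)\sw_\infty
\end{equation}
are uniformly bounded in $L^2_n$. They are right inverses of $m(D)^{-1}$.

Let $s_+$ be finite. We take $m(\xi)=(2\cosh\pi\xi-2\cosh\pi\kappa)^{-1}$, and let $\cS(\kappa)$ consist of all solutions with $\sw_0u\in\cH$. In this class the equation $(\cT-q_\circ)u=F$ is equivalent to
\[
u=u_0+M_n\big((q_\circ-q(+\infty))u+F\big),\qquad u_0=c_1e^{-i\kappa(z-n)}+c_2e^{i\kappa(z-n)},
\]
for some $\bc=(c_1,c_2)$. For large $x_*$ this equation is solved by iterations. For $F=0$ its solution is $U_n\bc$. As $n\to\infty$, we have $\sw_n(U_n\bc-u_0)\to0$ in the Hardy norm of $2\Pi$. Together with Lemma~\ref{green}, this gives $1^0$--$3^0$. The function $r$ in $4^0$ is the solution for $n=\infty$, $u_0=0$ and $F$ given by \e{F}. Reality follows from uniqueness.

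\medskip

{\bf 3.3.}
Let now $s_+$ be infinite. Then $q_\circ=e^{\pi(k(x)+\kappa)}$, where $k$ is non-decreasing, $k\ge k_*:=k(x_*)$ and
\begin{equation}\label{k}
k(x+1)-k(x)\le C .
\end{equation}
The number $k_*$ is as large as we wish, while the constants in this subsection do not depend on $x_*$. We write $k_n=k(n)$.

Let $g$ be the analytic function in $\Pi$ such that $g(0)=1$ and $\ln|g|$ is the Poisson integral of the values $\pm\pi k(x)/2$ on $\Im z=\pm\pi/2$. Then $g^*=1/g$. Hence
\[
|g(x)|=1,\qquad g^+=e^{\pi k}g^-,\qquad|\omega|=1\ \text{ for }\ \omega:=g^+g^- .
\]
It follows from \e{k} that
\begin{equation}\label{g}
\ln|g(x+iy)|=yk(x)+O(1),\qquad ig'(x)/g(x)=k(x)+O(1).
\end{equation}
The next lemma says that $\bar\omega$ consists mostly of large positive frequencies. Put $p(\xi)=(1+e^{\pi\xi})^{-1}$.

\begin{lemma}\label{hs}
For large $k_*$, we have $\|p(D)\bar\omega p(-D)\|\le1-c$ in $L^2(\R)$. If $k\ge\varkappa\ge1$ on the support of $\varphi\in{\sf H}^1(\R)$, then
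\begin{equation}\label{E1}
\|p(D)\bar\omega\varphi\|_2\le C\varkappa^{-1/2}\|\varphi\|_{{\sf H}^1}.
\end{equation}
\end{lemma}

\begin{proof}
The entire function $\tilde k=\pi^{-1/2}e^{-z^2}*k$ satisfies $\tilde k(x+iy)=k(x)+O(1)$ for $|y|\le\pi$. In particular, it is Lipschitz on $\R$. Choose $c_0$ so that $\varrho=c_0e^{\pi(k-\tilde k)}$ satisfies $c\le\varrho\le1$, and put
\[
G(z)=c_0g(z)^{-2}e^{-\pi\tilde k(z+i\pi/2)} .
\]
By \e{g}, $G$ is bounded in $\Pi$, $G^-=\varrho\bar\omega$ and $|G^+|\le Ce^{-2\pi k}$. Since $p(\xi)=p(-\xi)e^{-\pi\xi}$, we have
\begin{equation}\label{sh}
p(D)G^-f=p(-D)G^+e^{-\pi D}f\quad\text{if }f,\ e^{-\pi D}f\in L^2 .
\end{equation}
Thus $\|p(D)G^-p(-D)\|\le Ce^{-2\pi k_*}$. As $|\bar\omega-G^-|\le1-c$, the first assertion follows.

Let $\|\varphi\|_{{\sf H}^1}=1$ and $f=\varphi/\varrho$, so that $\bar\omega\varphi=G^-f$. The variation of $1/\varrho$ on unit intervals is bounded. Hence $\|f(\cdot+t)-f\|_2^2\le Ct$ for $0<t\le1$. Averaging over $t<1/\varkappa$, we get $\int_{|\xi|>\varkappa/2}|\hat f|^2d\xi\le C/\varkappa$. Therefore $f_1=\vartheta(D+\varkappa)f$ satisfies $\|f-f_1\|_2\le C\varkappa^{-1/2}$.

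The Fourier transform of $e^{-\pi\xi}\vartheta(\xi)$ decays faster than any exponential. So $|e^{-\pi D}f_1|\le C_Ne^{\pi\varkappa}\,e^{-N|\cdot|}*|f|$ for every $N$. By \e{k}, $|G^+(x)|\le Ce^{-2\pi\varkappa+C|x-y|}$ for $y\in\supp f$. Now \e{sh} and Young's inequality give $\|p(D)G^-f_1\|_2\le Ce^{-\pi\varkappa}$.
\end{proof}

{\bf 3.4.}
For a solution $u\in\cE_2$ of $(\cT-q_\circ)u=F$, put
\[
\phi_1(z)=u(z+i\pi/2)/g(z),\quad\phi_2(z)=u(z-i\pi/2)g(z),\quad a=\phi_1^+,\quad b=\phi_2^- .
\]
Dividing the equation by $g^+$, or multiplying it by $g^-$, we find
\begin{equation}\label{RH}
e^{\pi\kappa}\phi_1^--\phi_1^+=\bar\omega b-F/g^+,\qquad e^{\pi\kappa}\phi_2^+-\phi_2^-=\omega a-Fg^- .
\end{equation}
Conversely, \e{RH} implies $\phi_2^+=\omega\phi_1^-$. So the two halves of $u$ agree on the real axis and form a solution.

Let $\cS(\kappa)$ consist of all solutions with $F=0$ and $a,b\in L^2_0$. Let $M_n$ and $M_n'$ be the operators \e{M} for $m(\xi)=(e^{\pi(\kappa+\xi)}-1)^{-1}$ and for $m(-\xi)$. If $a,b,F\in L^2_0$, then \e{RH} is equivalent to
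\begin{equation}\label{sys}
a=a_0+M_n(\bar\omega b-F/g^+),\qquad b=b_0+M_n'(\omega a-Fg^-).
\end{equation}
Here $a_0=\phi_{1,0}^+$, $b_0=\phi_{2,0}^-$ and $\phi_{1,0}=c_1e^{-i\kappa(z-n)}$, $\phi_{2,0}=c_2e^{i\kappa(z-n)}$ for some $\bc\in\C^2$.

The symbols $m(\xi\pm i/4)+p(\xi)$ are $O(e^{-\pi|\xi|})$, and the ratios $m(\xi\pm i/4)/p(\xi)$ are bounded. Therefore
\[
\sw_nM_n\sw_n^{-1}=-p(D)+R=Bp(D),\qquad\sw_nM_n'\sw_n^{-1}=-p(-D)+R' .
\]
Uniformly in $n\le\infty$, the operator $B$ is bounded in $L^2$, while $R'$ and the transpose $R^t$ are bounded from $L^2$ to ${\sf H}^1$. We have
\[
\sw_nM_n\bar\omega M_n'\sw_n^{-1}=p(D)\bar\omega p(-D)+Bp(D)\bar\omega R'-\big(p(D)\bar\omega R^t\big)^t .
\]
By Lemma~\ref{hs}, the norm of this operator is at most $1-c+Ck_*^{-1/2}$. We fix $x_*$ so that this is less than $1$. Then \e{sys} is uniquely solvable in $L^2_n$, with uniform bounds, and the solution is analytic in $\kappa$. For $F=0$ we denote the corresponding $u$ by $U_n\bc$.

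Let us estimate it. We split $\sw_nb_0$ smoothly into a part supported where $k\ge k_n/2$ and a part with ${\sf H}^1$-norm $O(e^{-ck_n})|\bc|$. Then \e{E1} gives $\|\sw_nM_n\bar\omega b_0\|_2\le Ck_n^{-1/2}|\bc|$. The complex conjugate of \e{E1} gives the same bound for $M_n'\omega a_0$. Hence
\begin{equation}\label{ab}
\|\sw_n(a-a_0)\|_2+\|\sw_n(b-b_0)\|_2\le Ck_n^{-1/2}|\bc| .
\end{equation}
By \e{RH}, the functions $\sw_n(\phi_j-\phi_{j,0})$ are bounded in $\cH$, and by \e{ab} they are small on one side of $\Pi$. By the three lines theorem, they tend to zero uniformly in $|\Im z|\le1$ as $n\to\infty$. Composing $U_n$ with an analytic matrix tending to the identity, we may therefore arrange that $\bc=(\phi_1(n),\phi_2(n))$.

On the real axis we have $u^+=g\phi_1$, $u^-=\phi_2/g$ and $|g|=1$. This proves $1^0$ and $2^0$. By Lemma~\ref{green}, $W$ is constant on $\cS(\kappa)$, and
\begin{equation}\label{W}
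W(U_n\bc,U_n\tilde\bc)=i(c_1\tilde c_2-c_2\tilde c_1),
\end{equation}
which proves $3^0$.

Let $\kappa$ be real. The involution $u\mapsto u^*$ sends $(\phi_1,\phi_2)$ to $(\phi_2^*,\phi_1^*)$, so the statements on reality follow from uniqueness. Let $u$ be tempered and $v=\vartheta u$. Testing the equation for $v$ with $\chi_nv$, we get $\int\chi_nq_\circ|v|^2dx=O(1+n^4)$. By \e{k}, $\|\chi_nq_\circ v\|_2^2=q_\circ(n)O(1+n^4)$. Now \e{r1} shows that the functions $a,b$ associated with $v$ belong to $L^2_0$. We define $r$ by solving \e{sys} with $n=\infty$, $a_0=b_0=0$ and $F$ given by \e{F}. Then $v-r\in\cS(\kappa)$. This completes the proof of Proposition~\ref{open}.

\medskip

{\bf 3.5.}
For $u\in\cS(\kappa)$ we write $\bc_n=U_n^{-1}u$. We call a real $\kappa$ (and the corresponding $\lambda$) {\it regular} if the products $T_n\cdots T_{n_0}$ and their inverses are bounded.

If $s_+$ is finite, {\it all real $\kappa$ are regular}. Indeed, for real $u$ subs.~3.2 and \e{en} give
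\[
E(n)=(2\kappa\sinh\pi\kappa+o(1))|\bc_n|^2,\qquad|E(n+1)-E(n)|\le C|\bc_n|^2\int e^{-|x-n|}|dq_\circ| ,
\]
and the sum of these integrals over $n$ is finite.

If $s_+$ is infinite, we put $\nu_n=\int e^{-|x-n|}dk(x)$. By \e{k}, $\nu_n\le C$. Below, $C^3$-norms refer to a fixed real neighbourhood of $\kappa_0$, and $n_0$ is increased if necessary.

\begin{lemma}\label{rec}
Let $s_+$ be infinite. There are real-linear maps $S_n(\kappa)$ of $\C$, tending to the identity, such that the coordinates $\zeta_n=S_nz_n$ of real solutions $u=U_n(z_n,\bar z_n)$ obey
\begin{equation}\label{pr}
\zeta_{n+1}=\sqrt{1+|\beta_n|^2}\,e^{-i\theta_n}\zeta_n+\beta_n\bar\zeta_n,\qquad E(n)=2\Lambda_n|\zeta_n|^2 .
\end{equation}
Here $\theta_n(\kappa)\to\kappa$ in $C^3$ and $\Lambda_n=k_n+O(1)$. The quadratic form $\sD_n(\kappa)[\zeta_n]=E(n+1)-E(n)$ is non-negative, and
\[
\|\sD_n\|_{C^3}\le C\nu_n,\qquad|\beta_n(\kappa)|\le C\|\sD_n(\kappa)\|/k_n,\qquad\|\beta_n\|_{C^3}\le C\nu_n/k_n .
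\]
\end{lemma}

\begin{proof}
Let first $\kappa$ be complex, $u=U_n\bc$ and $|\bc|=1$. By \e{RH} and \e{ab}, each boundary value of $\sw_n\phi_j$ is the sum of a bounded function and a function with $L^2$-norm $O(k_n^{-1/2})$. By the Poisson formula, the same is true on all horizontal lines in $\Pi$. According to \e{g}, on the upper and lower halves of the disc $|z-x|<1/k(x)$ we have $|u(z)|\le Ce^{-\pi k(x)/2}|\phi_j(z\mp i\pi/2)|$, with $j=1,2$ respectively. The mean value inequality on this disc yields
\[
e^{\pi k(x)}|u(x)|^2\le C\sw_n(x)^{-2}\big(1+k(x)/k_n\big)\le Ce^{|x-n|}.
\]
Since $|dq_\circ|\le Ce^{\pi k}dk$, formula \e{en} shows that $|E(n+1)-E(n)|\le C\nu_n$. Moreover,
\[
E=2i(g'/g)\phi_1\phi_2+i(\phi_1'\phi_2-\phi_1\phi_2'),
\]
so that $E(n)=2k_nc_1c_2+O(1)$. By Cauchy's inequalities, both bounds may be differentiated in $\kappa$.

For real $\kappa$, we write the positive form $E(n)$ as $2\Lambda_n|S_nz_n|^2$, where $S_n$ is positive definite and $\det S_n=1$. Then $S_n=I+O(1/k_n)$ and $\Lambda_n=k_n+O(1)$ in $C^3$. By \e{W}, the map $\zeta_n\mapsto\zeta_{n+1}$ has determinant $1$. Hence it has the form \e{pr}, and $\theta_n\to\kappa$ by $2^0$. The coefficient of $\bar\zeta_n^2$ in $\sD_n$ equals $2\Lambda_{n+1}\sqrt{1+|\beta_n|^2}\,e^{i\theta_n}\beta_n$, which gives the bounds on $\beta_n$. Finally, $\sD_n\ge0$ by \e{en}, because $q_\circ$ is non-decreasing.
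\end{proof}

Since $k_n\le Cn$, it follows for both finite and infinite $s_+$ that
\begin{equation}\label{low}
|\bc_n|^2\ge cn^{-1}|\bc_{n_0}|^2\quad\text{for real }\kappa .
\end{equation}

\section{Spectral results}

{\bf 4.1.}
We can now prove our main result.

\begin{theorem}\label{main}
Let $s$ be as in \e{ker}, monotone near $+\infty$ and near $-\infty$, and let \e{dbl} hold. Then:

$1^0$ The singular continuous spectrum of $H$ is empty.

$2^0$ The absolutely continuous part of $H$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(I_+)\oplus L^2(I_-)$.

$3^0$ Every compact subset of $\R\setminus\{0,\pi s_+,\pi s_-\}$ contains finitely many eigenvalues, counted with multiplicities.
\end{theorem}

It suffices to work near a point $\lambda_0\ne0,\pi s_\pm$. We begin with $3^0$. By Lemma~\ref{closed}, Proposition~\ref{open} and \e{low}, {\it a tempered solution belongs to $\cH$ if and only if $u_\infty=0$ at every open end.} In this case $\|e^{\pm\delta z}u\|\le C\|u\|$ for some $\delta>0$. Together with \e{r3}, this shows that the normalized eigenfunctions with eigenvalues near $\lambda_0$ form a precompact set. This proves $3^0$.

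\medskip

{\bf 4.2.}
In subs.~4.2--4.4 the end $+\infty$ is open, and $\kappa$ is the spectral variable. Fix an interval $J$ centered at $\kappa_0$, $|J|\le1$, so small that the results of Section~3 hold on $4J$. Let $\rho$ and $u_\kappa$ be given by Lemma~\ref{exp} for one real vector. The quantities $\bc_n$, $\zeta_n$ and $E$ will refer to $(u_\kappa)_\infty$. Fix $A$, and let $\mu$ be the restriction of $\rho$ to
\[
X=\{\kappa\in J:\ \|\eta u_\kappa\|\le A,\ |\bc_{n_0}(\kappa)|\ge1/A\}.
\]

\begin{lemma}\label{chr}
Let $\kappa_1\in J$. Suppose that all products of consecutive matrices $T_n(\kappa_1)$, $N\le n<N+L$, and their inverses are bounded by $B$. If $N,L\ge N_0(B)$, then
\[
\int_{|\kappa-\kappa_1|\le1/L}|\bc_N(\kappa)|^2d\mu(\kappa)\le C(B)/L .
\]
\end{lemma}

\begin{proof}
By Gronwall's inequality, these products and their inverses stay bounded in the complex disc $|\kappa-\kappa_1|\le2/L$. Let $\Phi(\kappa)\bc\in L^2(N,N+L)^2$ be the restriction of $(u^+,u^-)$ for $u=U_N(\kappa)\bc$. Then $\Phi$ is analytic and $\|\Phi(\kappa)\bc\|\asymp L^{1/2}|\bc|$. Hence $\|\Phi'(\kappa)\|\le CL^{3/2}$ for $|\kappa-\kappa_1|\le1/L$.

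For $\kappa\in X$, the restriction of $(u_\kappa^+,u_\kappa^-)$ differs from $\Phi(\kappa)\bc_N$ by $O(e^{-N/4})$, which is $o(|\bc_N|)$ by \e{low}. So, if $|\kappa-\kappa'|\le c/L$, its projection onto the two-dimensional range of $\Phi(\kappa')$ has norm at least $cL^{1/2}|\bc_N|$. It remains to apply \e{bes} for a bounded number of points $\kappa'$.
\end{proof}

If $\kappa_1$ is regular, we take $L=N$. By Gronwall's inequality, $|\bc_N(\kappa)|\ge c$ for $\kappa\in X$, $|\kappa-\kappa_1|\le1/N$. So the upper derivative of $\mu$ at $\kappa_1$ is finite. Therefore {\it the singular part of $\mu$ vanishes on the set of regular points.}

\medskip

{\bf 4.3.}
Let $s_+$ be infinite. For large $l$, let $n_l$ be the least $n$ with $k_n\ge2^l$. Put $B_l=\{n_l,\dots,n_{l+1}-1\}$ and $L_l=n_{l+1}-n_l$. By \e{k} and Lemma~\ref{rec},
\[
L_l\ge c2^l,\qquad\sum_{B_l}\nu_n\le C2^l,\qquad\|\beta_n\|_{C^3}\le C2^{-l}\nu_n\quad(n\in B_l).
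\]
Thus $\sum_{B_l}|\beta_n|\le C$ and $\sum_{B_l}|\beta_n|^2\le C2^{-l}$. In particular, Lemma~\ref{chr} applies to $N=n_l$, $L=L_l$ and every $\kappa_1\in J$, with a fixed $B$. Put
\[
\Psi_n=2(\theta_{n_l}+\dots+\theta_{n-1})+\theta_n,\qquad Z_l(\kappa)=\max_{N\in B_l}\Big|\sum_{n=n_l}^N\beta_ne^{i\Psi_n}\Big| .
\]
The numbers $\xi_n=\zeta_ne^{i(\theta_{n_l}+\dots+\theta_{n-1})}$ satisfy $\xi_{n+1}=\sqrt{1+|\beta_n|^2}\,\xi_n+\beta_ne^{i\Psi_n}\bar\xi_n$. Their variation on $B_l$ is $O(|\xi_{n_l}|)$. Summing by parts, we obtain for every real solution
\begin{equation}\label{blk}
|\zeta_n|=|\zeta_{n_l}|\big(1+O(Z_l+2^{-l})\big),\qquad n_l\le n\le n_{l+1}.
\end{equation}
Hence {\it $\kappa$ is regular if $\sum_lZ_l(\kappa)<\infty$.}

\begin{lemma}\label{sieve}
Let $I\subset J$ be an interval of length $d\ge1/L_l$. Let $d^j|\beta_n^{(j)}|\le a_n$ on $3I$ for $0\le j\le3$. Cut $B_l$ into groups $Y$ of $[1/d]$ consecutive integers $($the last may be shorter$)$, and put
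\[
\Sigma_l=d\sum_Y\Big(\sum_{n\in Y}a_n\Big)^2 .
\]
Then, for $0<\delta\le1$, the set $I\cap\{Z_l\ge\delta\}$ is covered by at most $C\delta^{-3}L_l\Sigma_l$ intervals of length $1/L_l$.
\end{lemma}

\begin{proof}
Let $S(\kappa)$ be one of the sums in the definition of $Z_l$. For $n>m$, the first derivative of $\Psi_n-\Psi_m$ is at least $n-m$, and the next two are $O(n-m)$. We insert a smooth cut-off equal to $1$ on $I$ and supported in $3I$, expand the square and integrate by parts twice. This gives
\[
\int_I|S|^2d\kappa\le C\sum_{n,m\in B_l}\frac{a_na_md}{1+d^2(n-m)^2}\le C\Sigma_l .
\]
The same bound holds for $S'/L_l$, since its amplitudes $(\beta_n'+i\Psi_n'\beta_n)/L_l$ have $j$-th derivatives $O(a_nd^{-j})$ for $j\le2$.

Divide $I$ into cells with lengths between $1/(2L_l)$ and $1/L_l$. On each cell, $\sup|S|^2\le CL_l\int(|S|^2+|S'/L_l|^2)d\kappa$. So at most $C\delta^{-2}L_l\Sigma_l$ cells meet $\{|S|\ge\delta/2\}$. Finally, $\sum_{B_l}\sup|\beta_n|\le C$. Hence there are $O(1/\delta)$ sums $S$ such that every other sum is uniformly within $\delta/2$ of one of them.
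\end{proof}

For $I=J$ and $a_n=C2^{-l}\nu_n$, we have
\begin{equation}\label{Sig}
\Sigma_l\le\sum_{B_l}a_n^2\le C2^{-l}.
\end{equation}
So the set $\{Z_l\ge2^{-l/4}\}$ has Lebesgue measure $O(2^{-l/4})$. By the Borel--Cantelli lemma, {\it almost all $\kappa\in J$ are regular.}

\medskip

{\bf 4.4.}
The following assertion is the central point of the proof.

\begin{lemma}\label{nosc}
If $\rho$ is singular continuous, then $\mu=0$.
\end{lemma}

\begin{proof}
We know that $\mu$ vanishes on the regular points. So we may suppose that $s_+$ is infinite. The numbers $E_l=E(n_l)\asymp2^l|\bc_{n_l}|^2$ do not decrease, and $E_l\ge c$ on $X$. Lemmas~\ref{chr} and \ref{sieve} give
\begin{equation}\label{key}
\int_{I\cap\{Z_l\ge\delta\}}E_l\,d\mu\le C\delta^{-3}2^l\Sigma_l .
\end{equation}
Since $\Lambda_{n_l}=2^l+O(1)$, it follows from \e{blk} that, for some $\delta_*\in(0,1)$ and all large $l$,
\begin{equation}\label{grow}
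Z_l<\delta_*\quad\text{implies}\quad E_{l+1}\ge\tfrac32E_l .
\end{equation}

We first show that $E_l$ is bounded $\mu$-a.e. Let $R>\delta_*^{-4}$ and $\delta_j=(R(3/2)^j)^{-1/4}$. Suppose that $E_l(\kappa)\ge R$ and $\kappa$ is not regular. Then there is a least $j\ge0$ with $Z_{l+j}\ge\delta_j$. By \e{grow}, $E_{l+j}\ge\delta_j^{-4}$ for this $j$. Using \e{Sig} and \e{key}, we get
\[
\mu\{E_l\ge R\}\le C\sum_j\delta_j^{4}\delta_j^{-3}\le CR^{-1/4}.
\]
Letting $l\to\infty$ and then $R\to\infty$, we see that $\mu$ is carried by the set $X_0=\{\kappa\in X:\sup E_l<\infty\}$.

Let $\kappa_1<\kappa_2$ be two points of $X_0$, $I=[\kappa_1,\kappa_2]$ and $d=\kappa_2-\kappa_1$. We shall prove that
\begin{equation}\label{lip}
\mu(I)\le Cd
\end{equation}
with $C$ independent of $\kappa_1,\kappa_2$. Since $\mu$ has no atoms, \e{lip} then holds for all intervals. So $\mu$ is absolutely continuous, and hence zero.

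Put $e_{n,i}=\zeta_n(\kappa_i)/|\zeta_n(\kappa_i)|$. Since $|\zeta_n|^2\ge c2^{-l}$ on $B_l$ and $E_l(\kappa_i)$ converges, we have
\[
\sum_{B_l}\sD_n(\kappa_i)[e_{n,i}]\le C2^l\big(E_{l+1}(\kappa_i)-E_l(\kappa_i)\big)=o(2^l).
\]
For a unit vector $e$, the function $f(\kappa)=\sD_n(\kappa)[e]$ is non-negative on $4J$, and $\|f\|_{C^2}\le C\nu_n$. By Taylor's formula, $f'^2\le C\nu_nf$ on $J$. Hence $f(\kappa_1)\le2f(\kappa_2)+Cd^2\nu_n$. Put $t_n=\|\sD_n(\kappa_1)\|\le C\nu_n$, and let $\varphi_n$ be the angle from $e_{n,2}$ to $e_{n,1}$. As $\sD_n\ge0$, we have
\[
t_n\sin^2\varphi_n\le2\sD_n(\kappa_1)[e_{n,1}]+2\sD_n(\kappa_1)[e_{n,2}].
\]
Combining these estimates, we find that for large $l$
\[
\sum_{B_l}t_n(1+d^{-2}\sin^2\varphi_n)\le C2^l .
\]
By \e{pr}, $\varphi_{n+1}-\varphi_n\to d$ modulo $2\pi$. So, for large $l$, the sum of $(1+d^{-2}\sin^2\varphi_n)^{-1}$ over any group $Y$ is bounded by an absolute constant. The Cauchy--Schwarz inequality and the bound $t_n\le C$ now give
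\[
\sum_Y\Big(\sum_{n\in Y}t_n\Big)^2\le C\sum_{B_l}t_n^2(1+d^{-2}\sin^2\varphi_n)\le C2^l .
\]
Clearly also $\sum_Y(\sum_{n\in Y}d\nu_n)^2\le C2^l$. By Lemma~\ref{rec}, we may take $a_n=C2^{-l}(t_n+d\nu_n)$ in Lemma~\ref{sieve}. Then $2^l\Sigma_l\le Cd$ for large $l$. By \e{grow}, every point of $X_0$ satisfies $Z_l\ge\delta_*$ for all large $l$. Therefore \e{key} and Fatou's lemma yield \e{lip}.
\end{proof}

Suppose that $H$ has singular continuous spectrum near $\lambda_0$. Then some real vector has a non-zero singular continuous spectral measure $\rho$ supported there. For $\rho$-a.e.\ $\lambda$ we have $u_\lambda\notin\cH$, because the eigenvalues form a countable set. So $(u_\lambda)_\infty\ne0$ at some open end. Thus $\mu\ne0$ for one of the ends and some $A$, contrary to Lemma~\ref{nosc}. This proves $1^0$.

\medskip

{\bf 4.5.}
Let $m\in\{0,1,2\}$ be the number of open ends. To prove $2^0$, we have to show that the absolutely continuous spectrum has multiplicity $m$ a.e.\ near $\lambda_0$.

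If $\lambda$ is not an eigenvalue, the maps $u\mapsto u_\infty$ embed the tempered solutions into the direct sum of the $m$ spaces $\cS$. The Wronskian of two tempered solutions is constant. It is zero if there is a closed end, and it equals $W(u_\infty,\tilde u_\infty)$ at each open end. So the image is isotropic for a non-degenerate skew form on a $2m$-dimensional space, and its dimension is at most $m$. By Lemma~\ref{exp}, the multiplicity is at most $m$.

Conversely, let $+\infty$ be open and $u=U_{n_0}(\kappa)\bc$. As in \e{F}, the function $F=(q-\cT)(\vartheta u)\in L^2$ is analytic in $\lambda$. So is the element $f\in\cH$ defined by $2\pi\la f,w\ra=\lambda\int F\bar w\,dx$. If $\vartheta u\in\cH$, then $(H-\lambda)\vartheta u=f$. Expanding in powers of $\lambda-\lambda_0$, we find one Hilbert--Schmidt operator $G:\ell^2\to\cH$ such that, for all open ends and all $\lambda$ in a smaller disc, $f=Gy$ with $\|y\|\le C|\bc|$.

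Let a real $\lambda$ be regular for all open ends; almost all $\lambda$ are. Consider the point $\lambda+i\ep$. There $\kappa$ is not real, so the limit of $T_n$ has one eigenvalue inside and one outside the unit circle. By Perron's theorem \cite{Per}, such a recurrence has a non-zero exponentially decaying solution $\bc_n$. We normalize it by $|\bc_{n_0}|=1$. Then $\vartheta u\in\cH$. By regularity and Gronwall's inequality, $|\bc_n|\ge c$ for $n\le1/\ep$. Hence, for small $\ep$,
\[
\sum_{n\ge0}[\vartheta u]_n^2\ge c/\ep,\qquad\sum_{n<0}[\vartheta u]_n^2\le C .
\]
Taking linear combinations over the open ends, we obtain an $m$-dimensional space of vectors $y$ on which $\ep\|(H-\lambda-i\ep)^{-1}Gy\|^2\ge c\|y\|^2$. Thus $G^*\Im(H-\lambda-i\ep)^{-1}G$ has at least $m$ eigenvalues in $[c,\infty)$.

For a Hilbert--Schmidt $G$ and a.e.\ $\lambda$, this operator converges in norm, as $\ep\to0$, to $\pi\frac d{d\lambda}G^*\mathbf 1_{(-\infty,\lambda)}(H)G$; see \cite[\S6.1]{Ya}. The rank of this derivative is a.e.\ at most the multiplicity of the absolutely continuous spectrum. So the multiplicity is at least $m$, and Theorem~\ref{main} is proved.

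\medskip

{\bf 4.6.}
Let us give two examples. For $\gamma>0$ and $\alpha,r\ge0$, the kernel $(t+r)^{-\gamma}e^{-\alpha t}$ has the sign-function
\[
s(x)=\Gamma(\gamma)^{-1}(e^{-x}-\alpha)_+^{\gamma-1}e^{-r(e^{-x}-\alpha)}.
\]
Put $\alpha=r=0$ and differentiate in $\gamma$. We see that $P(\ln t)t^{-\gamma}$ has the sign-function $e^{(1-\gamma)x}Q(x)$, where the polynomial $Q$ has the same leading term as $P/\Gamma(\gamma)$. Theorem~\ref{main} and Proposition~\ref{noev} give the following result.

\begin{corollary}
$1^0$ Let $h(t)=P(\ln t)t^{-\gamma}$, where $0<\gamma\ne1$ and $P$ is a real polynomial of degree $K$ with a positive leading coefficient. Then $H$ has no singular continuous spectrum, and its absolutely continuous spectrum is simple. It equals $(-\infty,0]$ if $\gamma>1$ and $K$ is odd, and $[0,\infty)$ otherwise.

$2^0$ Let $h(t)=t^{-\gamma}e^{-\alpha t}$ with $\gamma>1$, $\alpha\ge0$, or $h(t)=(t+r)^{-\gamma}$ with $0<\gamma<1$, $r\ge0$. Then the spectrum of $H$ is $[0,\infty)$, and it is simple and purely absolutely continuous.
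\end{corollary}

Part $2^0$ covers all unbounded quasi-Carleman operators of \cite{Y3}. For $\alpha=r=0$, absolute continuity was proved there, and simplicity was conjectured in \cite{Y2}.

\section{Sign-functions with large jumps}

{\bf 5.1.}
We now give up condition \e{dbl}. The essential spectrum is not affected.

\begin{theorem}\label{ess}
Let $s$ be as in \e{ker} and monotone near $+\infty$ and near $-\infty$. Then $\spec_{\rm ess}(H)=I_+\cup I_-$.
\end{theorem}

\begin{proof}
If $\lambda\notin I_+\cup I_-$, then $q\le q_1$ outside a bounded interval, for some $q_1\in(0,2)$. So $H/\lambda$ is bounded above by $q_1/2$ plus a compact operator, and $\lambda\notin\spec_{\rm ess}(H)$. If $s_\pm=0$, then $H$ is bounded and we are done. It remains to show that every interior point $\lambda$ of $I_+$ belongs to the spectrum.

Put $\varphi(z)=e^{-z^2/R^2}$, $R\ge1$. If $s_+$ is finite, then $u=e^{-i\kappa z}\varphi(z-n)$ satisfies $\|(H-\lambda)u\|\le C\|(\cT-q)u\|_2\le CR^{-1}\|u\|$ for large $n$.

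Let $s_+$ be infinite and $q_\circ=e^{\pi k}$. Since $k(x)\le C(1+|x|)$, we can still define $g$ as in subs.~3.3. Apply the Hardy--Littlewood maximal inequality to $dk$ on $[0,4j]$. It gives points $x_j\in[j,2j]$ such that
\[
|k(x_j+x)-k(x_j)|\le C(1+|x|),\qquad x\in\R .
\]
By Helly's theorem, these differences converge along a subsequence. Then the functions $g_j(z)=e^{ik(x_j)z}g(x_j+z)/g(x_j)$ converge in $\Pi$. For every real $N$, the functions $e^{Nx}\varphi g_j^-$ converge weakly in $L^2$, and their norms tend to the norm of the limit. Hence they converge strongly.

Put $\psi(z)=\varphi(z-x_j)g(z-i\pi/2)$ for $0<\Im z<\pi$. On the real line,
\[
\psi(x_j+x)=g(x_j)e^{-\pi k(x_j)/2}e^{-ik(x_j)x}\varphi(x)g_j^-(x).
\]
Let $u=\vartheta(-D)\psi$ and $r=\psi-u=\vartheta(D)\psi$. We let $j\to\infty$ with $R$ fixed. The multipliers $\vartheta(\xi-k(x_j)+iN)$ tend to zero boundedly, so $\|q_\circ^{1/2}r\|_2\to0$. Also $\|e^{N(x-x_j)}u\|_2\to0$ for every $N$, so $\|(q-q_\circ)u\|_2\to0$. Since $\|\psi\|_2\to0$, we have
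\[
\cT u=\psi(\cdot+i\pi)+o(1),\qquad u^+=\psi^++o(1)\quad\text{in }L^2 .
\]
In particular, $\|u\|\ge cR^{1/2}$. For $w\in\cD$, a shift of the contour gives
\[
\Big|\int\big(q_\circ\psi-\psi(\cdot+i\pi)\big)\bar w\,dx\Big|=\Big|\int(\varphi^--\varphi^+)(x-x_j)\,g\,\overline{w^+}\,dx\Big|\le CR^{-1/2}\|w\| .
\]
Moreover, $\int q_\circ|w|^2dx\le C\|w\|^2+C|\la Hw,\vartheta w\ra|\le C\|(H+i)w\|^2$. Therefore, for large $j$,
\[
|\la u,(H-\lambda)w\ra|=\frac{|\lambda|}{2\pi}\Big|\int(qu-\cT u)\bar w\,dx\Big|\le CR^{-1}\|u\|\,\|(H+i)w\| .
\]
Since $\cD$ is a core and $R$ is arbitrary, $\lambda\in\spec(H)$.
\end{proof}

{\bf 5.2.}
The spectral type, however, can change completely.

\begin{theorem}\label{sc}
Let $\Omega(x)\ge1$ and $\Omega(x)\to\infty$ as $x\to+\infty$. There is a non-decreasing function $s$ with $0\le s\le\Omega$ such that the spectrum of $H$ is $[0,\infty)$ and is purely singular continuous.
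\end{theorem}

\begin{proof}
Let $\ell_j=2^{4^j}$ and $x_0=1$. For $j\ge1$, choose $x_j$ so that $\ln x_j\ge e^{\ell_j}+x_{j-1}$ and $\Omega\ge e^{\ell_j}$ on $[x_j,\infty)$. Put $s(x)=0$ for $x\le0$, $s(x)=\min\{x,1\}$ on $[0,x_1)$, and $s(x)=e^{\ell_j}$ on $[x_j,x_{j+1})$. By Theorem~\ref{ess} and Proposition~\ref{noev}, the spectrum is $[0,\infty)$ and there are no eigenvalues.

Suppose that the absolutely continuous spectrum is not empty. Then Lemma~\ref{exp} applies to a real vector with $d\rho=\mathbf 1_Xd\lambda$, where $X\subset(0,\infty)$ is compact, of small diameter and of positive measure. The end $-\infty$ is closed. By Lemma~\ref{closed} and \e{r3}, the energies and Wronskians of the solutions $u_\lambda$ vanish there. So \e{en} shows that $E$ is positive and increasing. Shrinking $X$, we may suppose that $\|\eta u_\lambda\|\le C$ and $E(x)\ge c$ for $\lambda\in X$, $x\ge0$.

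{\it Solutions between the jumps.} For large $j$, we have $q=2\cosh\pi\kappa_j$ on $[x_j,x_{j+1})$, where $\pi\kappa_j=\ell_j+O(1)$. Let $F_+$ and $F_-$ be the parts of $(q-2\cosh\pi\kappa_j)u_\lambda$ to the left and to the right of this interval. Put
\[
r=-\sum_\pm e^{\mp x}(2\cosh\pi D+2\cosh\pi\kappa_j)^{-1}e^{\pm x}F_\pm .
\]
Then $u_\lambda-r$ solves the equation with the constant coefficient $2\cosh\pi\kappa_j$. Hence
\[
u_\lambda=(2\sinh\pi\kappa_j)^{-1/2}(\zeta_j+\zeta_j^*)+r,\qquad\zeta_j(z)=c_je^{-i\kappa_jz},
\]
and $r^\pm$, $(r^\pm)'$ are $O(x_j^3e^{x_j-x}+x_{j+1}^3e^{x-x_{j+1}})$. We shall use this formula with the index $j-1$ at the points $y=x_j^{1/10}$ and $y_-=x_j-x_j^{1/2}$, and with the index $j$ near $y_+=x_j+x_j^{1/2}$. There the remainders are $O(x_j^{-1})$.

The energy of the main term is $2\kappa_j|c_j|^2$. So $|c_j|^2\ge c/\ell_j$. On the other hand, fix $\lambda_0\in X$ and apply \e{bes} to the functional $\int_{y_+}^{y_++1}u^+e^{i\kappa_j(\lambda_0)x}dx$. This gives $\int_X|c_j|^2d\lambda\le C$. We also apply \e{bes} to the functionals $u(x)$ and $u'(x)$. By Chebyshev's inequality, there is a $B$ such that the set $X_j$ of all $\lambda\in X$ with
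\begin{equation}\label{good}
|c_{j-1}|+|c_j|\le B,\qquad\int_{|x-x_j|<2x_j^{1/2}}\big(u_\lambda^2+(u_\lambda')^2\big)dx\le Bx_j^{1/2}
\end{equation}
has measure at least $\frac34|X|$. Dilations are continuous in $L^1$. So for large $j$ there are $\lambda,\tilde\lambda\in X_j$ with $\tilde\lambda=\lambda\exp(-\pi^2/(2x_j))$. We mark the objects related to $\tilde\lambda$ by a tilde. Then $(\tilde\kappa_{j-1}-\kappa_{j-1})x_j\to\pi/2$ and $\tilde\kappa_j-\kappa_j=O(x_j^{-1})$.

Choose real $\alpha,\tilde\alpha$ with $\alpha^2+\tilde\alpha^2=1$ so that $v=\alpha u+\tilde\alpha\tilde u$ vanishes at $x_j$. Let $W=W(u,\tilde u)$, and let $E_v$ be the energy of $v$. We write $\approx$ for equality up to $O(x_j^{-1/3})$. At the points $y,y_\pm$, a direct calculation gives
\begin{equation}\label{app}
W\approx-2\Im\big(\zeta\overline{\tilde\zeta}\,\big),\qquad E_v\approx2\kappa|\alpha\zeta+\tilde\alpha\tilde\zeta|^2 ,
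\end{equation}
with the index $j-1$ or $j$ as above.

{\it Before the jump.} We have $|q-\tilde q|\le Cs/x_j$ and $|u\tilde u|\le C(1+x^4)$. So Lemma~\ref{green} yields $|W(y)|\le Cx_j^{-1}y^5\ln y$, that is, $W(y)\approx0$. The function $\zeta_{j-1}\overline{\tilde\zeta}_{j-1}$ has a constant modulus, which is at least $c/\ell_{j-1}$. Between $y$ and $y_-$ its argument changes by $\pi/2+o(1)$. Hence
\begin{equation}\label{big}
|W(y_-)|\ge c/\ell_{j-1}.
\end{equation}

{\it Across the jump.} Lemma~\ref{green} and \e{good} give $W(y_+)\approx W(y_-)$. Next, $\cT v=qv+F$ with $F=\tilde\alpha(\tilde q-q)\tilde u$. Therefore
\[
E_v'=\Theta*\big(v^2dq+(vF)'-2v'F\big).
\]
The atom of $dq$ at $x_j$ does not contribute because $v(x_j)=0$, and the rest of $dq$ is far from $[y_-,y_+]$. Using \e{good} again, we get $E_v(y_+)\approx E_v(y_-)$. By \e{app}, this implies $|\alpha\zeta_j+\tilde\alpha\tilde\zeta_j|^2\le C\ell_{j-1}/\ell_j$ at $y_+$. The determinant $\Im(\zeta\overline{\tilde\zeta})$ does not change if $(\zeta,\tilde\zeta)$ is replaced by $(\alpha\zeta+\tilde\alpha\tilde\zeta,\,-\tilde\alpha\zeta+\alpha\tilde\zeta)$. So
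\[
|W(y_-)|\le C(\ell_{j-1}/\ell_j)^{1/2}=C\ell_{j-1}^{-3/2}.
\]
For large $j$ this contradicts \e{big}.
\end{proof}

\end{document}
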